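# Products of Eisenstein Series and Hilbert Modular Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F\ne\mathbb Q$ be a totally real field, and let $a,b\ge1$. We prove that the products of an Eisenstein series of weight $a$ with one of weight $b$, taken over all levels, span the Hilbert modular forms of parallel weight $a+b$. There is exactly one exception: if $a=b=1$ and $[F:\mathbb Q]$ is odd, they span a hyperplane. Rankin–Cohen brackets give the corresponding result in nonparallel weight.

It follows that every form of parallel weight at least three is a polynomial in Eisenstein series of weight one. We also show that the level of the factors must in general grow faster than linearly, and that polynomial growth suffices for cusp forms when $a\neq b$.

## 1. Introduction

**1.1.** Cusp forms can often be built from Eisenstein series, as in the identity $1728\Delta=E_4^3-E_6^2$. Kohnen and Zagier [KZ] used Rankin's method [Ra] to show that at level one two factors are enough. For $\Gamma_1(l)$, Borisov and Gunnells found a Hecke stable ring generated by Eisenstein series of weight one [BG1]. Modulo Eisenstein series, it contains all cusp forms of weight at least three [BG3], and those of analytic rank zero in weight two [BG2]. Khuri-Makdisi [KM] proved that the weight one Eisenstein series on $\Gamma(l)$, $l\ge3$, generate all forms of weight at least two on that group. Raum and Xia [RX] treated two factors of arbitrary prescribed weights, at the cost of raising the level. See also [DN, BI].

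For Hilbert modular forms, the inner product of an eigenform with a product or bracket of Eisenstein series has been studied in [Sh1, CZ, ZZ]. To our knowledge, the problem of determining the span of these products over a general totally real field has remained open. We solve it for every $F\ne\mathbb Q$:

- Products of two Eisenstein series of prescribed weights $(a,b)\ne(1,1)$ span all forms of weight $a+b$.
- For $(a,b)=(1,1)$ they span all forms if $[F:\mathbb Q]$ is even, and a hyperplane if it is odd.
- Rankin–Cohen brackets of two Eisenstein series span the cusp forms of their weight.
- These statements are false at a fixed level.

**1.2.** Let $d>1$ be the degree of $F$, let $\mathcal O$ be its ring of integers, and let $N$ denote the norm. Weights are vectors $k\in\mathbb Z^d$. We use multi-index notation and identify an integer $a$ with $(a,\dots,a)$. Put
$$\Gamma(\mathfrak n)=\{\gamma\in GL_2(\mathcal O)\mid \det\gamma\gg0,\ \gamma\equiv1 \bmod \mathfrak n\},\qquad \Gamma^1(\mathfrak n)=\Gamma(\mathfrak n)\cap SL_2(\mathcal O).$$
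Let $M_k(\mathfrak n)\supset S_k(\mathfrak n)$ be the modular and cusp forms on $\mathfrak H^d$ for $\Gamma(\mathfrak n)$, with the action $f|_k\gamma=(\det\gamma)^{k/2}j(\gamma,z)^{-k}f(\gamma z)$. Let $M_k$ and $S_k$ be their unions over $\mathfrak n$. By Chevalley's theorem on units [Ch], these contain the forms for all congruence subgroups of $SL_2(\mathcal O)$.

The space $\mathrm{Eis}_a\subset M_a$ is spanned by the values at $s=0$ of Hecke's series
$$\sideset{}{'}\sum_{(m,n)\in\Lambda/U}N(mz+n)^{-a}\,|N(mz+n)|^{-2s}.$$
Here $\Lambda$ is a coset of a lattice in $F^2$, and $U$ is a finite index group of totally positive units preserving it.

For $f\in M_a$, $f'\in M_b$ and $\nu\in\mathbb Z_{\ge0}^d$, the Rankin–Cohen bracket [CKR] is
$$[f,f']_\nu=\sum_{0\le j\le\nu}(-1)^{|j|}\binom{a+\nu-1}{\nu-j}\binom{b+\nu-1}{j}\,\partial^jf\,\partial^{\nu-j}f'. \tag{1}$$
It has weight $k=a+b+2\nu$. It is the product if $\nu=0$, and a cusp form otherwise. Every weight whose entries are at least two and of equal parity has this shape. Theorem 4.6 determines the span of $[\mathrm{Eis}_a,\mathrm{Eis}_b]_\nu$ in all cases.

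**1.3.** For cusp forms we combine Hecke stability, Rankin's method and the nonvanishing of twisted $L$-values. Over $\mathbb Q$ this strategy is used in [BG2, RX]. The integral we need is a variant of Shimura's [Sh1], and the nonvanishing at the center is Rohrlich's theorem [Ro].

Two features are new. The first is the dependence on the parity of $d$, which comes from the constant terms. Products of two weight one forms satisfy a "residue theorem" whenever $d$ is odd, although general forms of weight two do not.

The second concerns levels. For infinitely many $\mathfrak n$, spanning $S_k(\mathfrak n)$ requires Eisenstein series whose levels have norm $\gg N\mathfrak n^{6/5}$ (Theorem 5.2). Thus the theorem of [KM] does not extend literally to any $F\ne\mathbb Q$. When $a\ne b$, a fixed power of $N\mathfrak n$ is enough (Theorem 5.5). We do not know the best exponent, and for $a=b$ we obtain no quantitative upper bound.

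**1.4.** Section 2 sets up the adelic language. In §3 we show that brackets of Eisenstein series produce all cusp forms. In §4 we compute the constant terms of products and prove the main theorem. The bounds on levels are in §5. The standard results that we quote are stated in an appendix (§6).

## 2. Eisenstein series and Fourier coefficients

**2.1.** Let $\mathbb A$ be the ring of *finite* adeles of $F$, and let $\mathfrak d$ be the different. Put $G=GL_2(\mathbb A)$ and $K=GL_2(\widehat{\mathcal O})$. Let $B\subset G$ be the upper triangular subgroup, and $K(\mathfrak n)\subset K$ the principal congruence subgroup. Write
$$n(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},\qquad t(u)=\begin{pmatrix}u&0\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $e(x)=e^{2\pi ix}$, and let $\psi$ be the character of $\mathbb A$ with $\psi(\beta)=e(-\operatorname{tr}\beta)$ for $\beta\in F$.

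Let $\mathcal M_k$ be the space of functions $f(z,g)$ on $\mathfrak H^d\times G$ that are holomorphic in $z$, are right invariant under some $K(\mathfrak n)$, and satisfy
$$f(\cdot,\gamma g)|_k\gamma=f(\cdot,g),\qquad \gamma\in GL_2^+(F).$$
We then say that $f$ has *level* $\mathfrak n$. The map $f\mapsto f(\cdot,1)$ respects brackets. It sends the forms of level $\mathfrak n$ onto $M_k(\mathfrak n)$, since a classical form can be extended by zero outside $GL_2^+(F)K(\mathfrak n)$.

The group $G$ acts by right translation. If $f$ has level $\mathfrak n$, and $g^{\pm1}$ have entries in $\mathfrak b^{-1}\widehat{\mathcal O}$ for an integral ideal $\mathfrak b$, then
$$gf\ \text{ has level }\ \mathfrak n\mathfrak b^2. \tag{2}$$

The Fourier expansion has the form
$$f(z,g)=c_f(g)+\sum_{\xi\gg0}\xi^{k/2}\,W_f(t(\xi)g)\,e(\operatorname{tr}\xi z), \tag{3}$$
where $W_f(n(\beta)g)=\psi(\beta)W_f(g)$. Put $w_f(u)=W_f(t(u))$. The cusp forms $\mathcal S_k$ are those with $c_f=0$. By strong approximation, a cusp form is determined by $w_f$.

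A Hecke character of finite order has *parity* $a$ if it equals $\mathrm{sgn}^a$ at every real place. A pair $\mu=(\mu_1,\mu_2)$ of finite order Hecke characters has parity $a$ if $\mu_1\mu_2$ does. Note that $\mu_1\ne\mu_2$ if the parity is odd.

**Definition 2.2.** For a pair $\mu$ of parity $a\ge1$, let $I_a(\mu)$ be the space of locally constant functions on $G$ with
$$\varphi\Bigl(\begin{pmatrix}u_1&*\\0&u_2\end{pmatrix}g\Bigr)=\mu_1(u_1)\mu_2(u_2)\,|u_1/u_2|^{a/2}\varphi(g).$$
Let $H$ be the right $K$-invariant function equal to $|u_1/u_2|$ on $B$. With $y=\operatorname{Im}z$, put
$$E(\varphi,s)=\sum_\gamma\varphi(\gamma g)H(\gamma g)^s\,(y^s|_a\gamma),$$
where $\gamma$ runs over $GL_2^+(F)$ modulo its upper triangular subgroup on the left. Let $E(\varphi)$ be the value at $s=0$, and let $\mathcal E_a$ be the span of all $E(\varphi)$.

**2.3.** Since $d>1$, the map $\varphi\mapsto E(\varphi)$ is a $G$-map into $\mathcal M_a$, and the restriction of $\mathcal E_a$ to $g=1$ is $\mathrm{Eis}_a$ (see 6.2). The constant term of $E(\varphi)$ is $\varphi$ if $a\ge2$. If $a=1$ it is $\varphi+M\varphi$, where $M\varphi\in I_1(\mu_2,\mu_1)$ is given, for a suitable Haar measure, by
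$$M\varphi(g)=(-\pi i)^d\int_{\mathbb A}\varphi(Jn(\beta)g)\,H(Jn(\beta)g)^s\,d\beta\,\Big|_{s=0}. \tag{4}$$
Each factor $-\pi i$ is the value at $s=0$ of $\int_{\mathbb R}(x+i)^{-1}|x+i|^{-2s}dx$. The operator $M$ preserves the inner product of $L^2(K)$, and $M^2=1$.

The constant term of any $f\in\mathcal M_a$ is left invariant under $n(\mathbb A)$. Decomposing it under the diagonal torus shows that it lies in
$$\mathcal C_a=\bigoplus_\mu I_a(\mu).$$
Hence $\mathcal M_a=\mathcal S_a\oplus\mathcal E_a$ for $a\ge2$. In nonparallel weight every form is cuspidal. The space $\mathcal S_k$ is a direct sum of irreducible $G$-modules $\pi$.

**Lemma 2.4.**

1. *For $a\ge2$, a $G$-stable subspace of $\mathcal C_a$ is the sum of its intersections with the $I_a(\mu)$.*
2. *If all $k_i\ge2$, a $G$-stable subspace of $\mathcal M_k$ that is not orthogonal to $\pi$ contains $\pi$.*

*Proof.* At a prime $\mathfrak p$ outside the level, the Hecke algebra acts on $I_a(\mu)$ with Satake parameters
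$$\mu_1(\mathfrak p)N\mathfrak p^{(1-a)/2},\qquad \mu_2(\mathfrak p)N\mathfrak p^{(a-1)/2}. \tag{5}$$
For $a\geq 2$ these have different absolute values, so they determine the ordered pair $\mu$. By 6.3, the eigenvalues of $\pi$ differ from those of every other cuspidal module and of every $I_a(\mu)$. Each of the finitely many components of a given vector can therefore be extracted by a Hecke operator. This proves (1), and (2) follows because $\pi$ is irreducible. ∎

**2.5.** We shall dispose of the ramified primes by discarding Fourier coefficients. Let $\mathfrak r$ be an ideal divisible by $\mathfrak d$, so in particular $\mathfrak r\ne\mathcal O$. Let $S$ be its set of prime divisors, and put $\mathcal O_S=\prod_{v\in S}\mathcal O_v$. Write ideles as $u=u_Su^S$. Define
$$R_{\mathfrak r}f=\int_{(\mathfrak r\mathfrak d)^{-1}\mathcal O_S}\psi(-\beta)\,n(\beta)f\,d\beta,$$
with total mass one. This is a finite linear combination of translates of $f$. It multiplies $w_f(u)$ by the indicator function of $u_S\in1+\mathfrak r\mathcal O_S$.

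Suppose $f$ has level $\mathfrak r$ and is a Hecke eigenform outside $S$, with eigenvalues $\lambda_f$. By (2), $R_{\mathfrak r}f$ has level $\mathfrak r^5$. By (12),
$$w_{R_{\mathfrak r}f}(u)=w_f(1)\,\mathbf 1_{1+\mathfrak r\mathcal O_S}(u_S)\,|u^S|^{1/2}\lambda_f(u^S). \tag{6}$$

## 3. Brackets and $L$-functions

**3.1.** Fix $a,b\ge1$ and $\nu$, and put $k=a+b+2\nu$. The bracket is symmetric up to sign, so we assume $a\ge b$. Let $\mathcal V\subset\mathcal M_k$ be the span of $[\mathcal E_a,\mathcal E_b]_\nu$. It is $G$-stable.

Let $\delta_j=\partial/\partial z_j+l_j/(2iy_j)$ be the Maass–Shimura operator on forms of weight $l$, and let $\delta^\nu$ denote its iterates. These operators commute with the slash action and obey the Leibniz rule. We write $\langle\ ,\ \rangle$ for the Petersson product.

**Lemma 3.2.** *For $h\in\mathcal M_a$, $h'\in\mathcal M_b$ and $f\in\mathcal S_k$,*
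$$\langle[h,h']_\nu,f\rangle=(-1)^{|\nu|}\binom{k-2}{\nu}\langle\delta^\nu h\cdot h',f\rangle .$$

*Proof.* Formula (1) remains true with $\partial$ replaced by $\delta$, by the one-variable identity [Za] applied in each variable. By Stokes' theorem, the image of each $\delta_j$ is orthogonal to holomorphic cusp forms. So inside the inner product we may replace $\delta^jh\,\delta^{\nu-j}h'$ by $(-1)^{|\nu-j|}\delta^\nu h\cdot h'$. Vandermonde's identity sums the coefficients. ∎

**3.3.** Let $\pi\subset\mathcal S_k$ have central character $\omega$, which has parity $a+b$. Let $\mu$ be any pair of parity $b$.

A nonzero form of positive weight has a nonzero nonconstant Fourier coefficient. After translating, we can therefore choose $f\in\pi$ and $E'\in E(I_b(\mu))$ with
$$w_f(1)=w_{E'}(1)=1.$$
Let $\mathfrak r$ be a common level for them that is divisible by $\mathfrak d$.

The pair $\theta=(1,\omega\mu_1^{-1}\mu_2^{-1})$ has parity $a$ and conductor dividing $\mathfrak r$. Let $\varphi\in I_a(\theta)$ be the function supported on $BK(\mathfrak r^5)$ and equal to $1$ on $K(\mathfrak r^5)$. Put
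$$P=[E(\varphi),R_{\mathfrak r}E']_\nu\in\mathcal V. \tag{7}$$
Once $E'$ and $\mathfrak r$ are chosen, $P$ depends on $\pi$ only through $\omega$.

**Proposition 3.4.** *The inner product $\langle P,R_{\mathfrak r}f\rangle$ is a nonzero multiple of*
$$L^S\Bigl(\frac{a+b-1}2,\bar\pi\otimes\mu_1\Bigr)\,L^S\Bigl(\frac{a-b+1}2,\bar\pi\otimes\mu_2\Bigr). \tag{8}$$
*If $a\ge2$, then $P$ is a cusp form.*

*Proof.* By Lemma 3.2, we must evaluate
$$Z(s)=\langle\delta^\nu E(\varphi,s)\cdot R_{\mathfrak r}E',R_{\mathfrak r}f\rangle$$
at $s=0$. In weight $a$ we have $\delta^\nu y^s=(2i)^{-|\nu|}(s+a)_\nu\,y^{s-\nu}$, where $(s+a)_\nu$ is a product of rising factorials.

For large $\operatorname{Re}s$, unfold $E(\varphi,s)$. The integrand is supported on $BK(\mathfrak r^5)$ and is right invariant under $K(\mathfrak r^5)$. Integration over the unipotent subgroup pairs equal frequencies in (3). The sum over $\xi\gg0$ then unfolds the torus. Up to a nonzero constant, $Z(s)$ equals
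$$(s+a)_\nu\int_{\mathbb R_{>0}^d}y^{s+k-\nu-2}e^{-4\pi\operatorname{tr}y}\,dy\ \int_{\mathbb A^\times}w_{R_{\mathfrak r}E'}(u)\,\overline{w_{R_{\mathfrak r}f}(u)}\,|u|^{s+a/2-1}\,d^\times u .$$
The first two factors are holomorphic and nonzero at $s=0$, because $k_j-\nu_j-1\ge1$. By (6), the last factor is a positive multiple of
$$\sum_{(\mathfrak a,\mathfrak r)=1}\frac{\lambda_{E'}(\mathfrak a)\overline{\lambda_f(\mathfrak a)}}{N\mathfrak a^{s+a/2}}
=\frac{L^S(s+\frac{a+b-1}2,\bar\pi\otimes\mu_1)\,L^S(s+\frac{a-b+1}2,\bar\pi\otimes\mu_2)}{L^S(2s+a,\bar\omega\mu_1\mu_2)} .$$
This is Rankin's identity with the parameters (5) in weight $b$. The character $\bar\omega\mu_1\mu_2$ has parity $a$, so it is nontrivial if $a=1$. The denominator is thus finite and nonzero at $s=0$. Analytic continuation gives (8).

For the last assertion we may assume $\nu=0$. The constant term of $E(\varphi)$ is then $\varphi$. That of $R_{\mathfrak r}E'$ is a sum of one or two functions $R_{\mathfrak r}\varphi'$, with each $\varphi'$ in a single induced space. Now
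$$(R_{\mathfrak r}\varphi')(1)=\varphi'(1)\int\psi(-\beta)\,d\beta=0 .$$
Hence $R_{\mathfrak r}\varphi'$ vanishes on $BK(\mathfrak r^5)$, which is the support of $\varphi$. So $c_P=0$. ∎

**Theorem 3.5.** *The space $\mathcal V$ contains $\mathcal S_k$.*

*Proof.* By Lemma 2.4, it suffices to find for each $\pi$ a pair $\mu$ of parity $b$ for which (8) is nonzero. We use the theorems in 6.4.

If $a>b$, both arguments in (8) are at least $1$, and every $\mu$ works.

If $a=b\ge2$, the first argument exceeds $1$. Choose $\mu_2$ with $L(\frac12,\bar\pi\otimes\mu_2)\ne0$, and then any $\mu_1$ that gives the right parity.

If $a=b=1$, choose a totally even $\mu_1$ and a totally odd $\mu_2$ for which both central values are nonzero. ∎

## 4. Constant terms and the parity of the degree

**4.1.** In this section $\nu=0$. Let $\mathcal W\subset\mathcal C_{a+b}$ be the space of constant terms of elements of $\mathcal V$. By Theorem 3.5, a form lies in $\mathcal V$ exactly when its constant term lies in $\mathcal W$. By Lemma 2.4, we can study $\mathcal W$ one component at a time.

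**Proposition 4.2.** *Let $\chi=(\chi_1,\chi_2)$ have parity $a+b$. Then $I_{a+b}(\chi)\subset\mathcal W$, except possibly when $a=b=1$ and $\chi_1=\chi_2$.*

*Proof.* Choose any $\mu$ of parity $b$, and put $\theta_j=\chi_j/\mu_j$. Let $\varphi\in I_a(\theta)$ and $\varphi'\in I_b(\mu)$. The constant term of $E(\varphi)E(\varphi')$ is $\varphi\varphi'$ plus at most three further terms:

- $\varphi\,M\varphi'$ if $b=1$, with first character $\theta_1\mu_2$;
- $M\varphi\cdot\varphi'$ if $a=1$, with first character $\theta_2\mu_1$;
- $M\varphi\,M\varphi'$ if $a=b=1$, with first character $\chi_2$.

None of these characters equals $\chi_1=\theta_1\mu_1$. Hence $\varphi\varphi'\in\mathcal W$.

Some $\varphi'$ vanishes nowhere. Indeed, if $\mathfrak n$ is divisible by the conductors of the $\mu_j$, then each of the finitely many double cosets in $B\backslash G/K(\mathfrak n)$ supports a section that is nowhere zero on it. For such a $\varphi'$, the products $\varphi\varphi'$ fill $I_{a+b}(\chi)$. ∎

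**4.3.** It remains to treat $a=b=1$ and the spaces $I_2(\chi,\chi)$, where $\chi$ is now a single character. For $f\in\mathcal M_2$, let $\rho_\chi(f)$ be the mean over $SL_2(\widehat{\mathcal O})$ of the $I_2(\chi,\chi)$-component of $c_f$. By 6.2,
$$\rho_\chi(gf)=\chi(\det g)\rho_\chi(f).$$
Let $\mathcal M_2^0$ be the common kernel of the $\rho_\chi$, and put $\rho=\sum_\chi\rho_\chi$.

If the ideles $u_1,\dots,u_h$ represent the ideal classes, then
$$\rho(f)=\frac1h\sum_{j=1}^h|u_j|^{-2}\int_{SL_2(\widehat{\mathcal O})}c_f\bigl(\operatorname{diag}(u_j,u_j^{-1})\kappa\bigr)\,d\kappa . \tag{9}$$
Indeed, the integral kills $I_2(\chi_1,\chi_2)$ unless $\chi_1/\chi_2$ is a class group character, and the sum then kills it unless $\chi_1=\chi_2$.

Since $SL_2(F)$ is dense in $SL_2(\mathbb A)$, formula (9) depends only on $f(\cdot,1)$. So $\rho$ is a functional on $M_2$, namely a sum of the constant terms at the cusps with positive weights. It does not vanish on the level one Eisenstein series attached to the $K$-fixed vector of $I_2(1,1)$.

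Write $I=I_2(1,1)=\bigotimes'_vI_v$. Let $m\colon I\to\mathbb C$ be the mean over $K$, and let $m_v\colon I\to I_v$ be the mean over the factors of $K$ away from $v$. Both are $G$-maps.

**Lemma 4.4.** *Let $Y\subset I$ be $G$-stable.*

1. *If $m(Y)\ne0$, then $Y=I$.*
2. *If $m(Y)=0$ and $m_v(Y)\ne0$ for every $v$, then $Y=\ker m$.*

*Proof.* Let $S$ be a finite set of primes. It suffices to compare the vectors fixed by $\prod_{v\notin S}K_v$. In $I$ they form $I_S=\bigotimes_{v\in S}I_v$, and in $Y$ they form a submodule $Y_S$. Averaging over $\prod_{v\notin S}K_v$ changes neither $m$ nor $m_v$ for $v\in S$.

By 6.2, the constituents of $I_S$ are the modules $\bigotimes_{v\in T}\mathrm{St}_v$ for $T\subset S$, and each occurs once. The only irreducible quotient of $I_S$ is trivial. In case (1), the trivial constituent occurs in $Y_S$, so it cannot occur in $I_S/Y_S$. Thus this quotient is zero.

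The kernel of $m$ on $I_S$ is $\sum_{v\in S}\mathrm{St}_v\otimes I_{S\smallsetminus v}$. Each of its irreducible quotients is therefore some $\mathrm{St}_v$. In case (2), all of these occur in $Y_S$, and the same argument applies. ∎

**Proposition 4.5.** *Let $a=b=1$. Then $\mathcal V=\mathcal M_2$ if $d$ is even, and $\mathcal V=\mathcal M_2^0$ if $d$ is odd.*

*Proof.* Multiplication by $\chi\circ\det$ preserves $\mathcal E_1$ and $\mathcal V$, and commutes with $M$. It is thus enough to determine $Y=\mathcal W\cap I$.

The integral in (4) commutes with complex conjugation, so
$$M\bar\varphi=(-1)^d\,\overline{M\varphi}.$$
Let $\varphi,\varphi'\in I_1(\mu)$. The $I$-component of the constant term of $E(\varphi)E(\overline{\varphi'})$ is
$$\varphi\,\overline{\varphi'}+(-1)^d\,M\varphi\;\overline{M\varphi'}. \tag{10}$$
Moreover $E(M\varphi)=E(\varphi)$. So every product of two series from single induced spaces either has no $I$-component or can be written in this way. Hence the functions (10) span $Y$. Since $M$ is unitary, the mean of (10) is
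$$\bigl(1+(-1)^d\bigr)\int_K\varphi\,\overline{\varphi'} . \tag{11}$$

If $d$ is even, take $\varphi'=\varphi\neq0$. Lemma 4.4 gives $Y=I$.

If $d$ is odd, (11) shows that $m(Y)=0$. Fix a prime $v$. Let $\eta$ be the character of a totally imaginary quadratic extension of $F$ in which $v$ does not split, and take $\mu=(\eta,1)$. Since $\eta_v\ne1$, the local integral $M_v$ in (4) is holomorphic at $s=0$. Thus $M=M_v\otimes M^v$, and $M^v$ is injective because $M$ is.

Choose $\varphi_v$ and $\varphi_v'$ supported on the big cell, so that $\varphi_v(Jn(\beta))$ and $\varphi_v'(Jn(\beta))$ are the indicator functions of two disjoint nonempty compact open sets. Then $\varphi_v\overline{\varphi_v'}=0$, whereas $M_v\varphi_v(1)$ and $M_v\varphi_v'(1)$ are positive. Tensor both with the same nonzero vector $\varphi^v$ away from $v$. The image of (10) under $m_v$ is
$$-\|M^v\varphi^v\|^2\;M_v\varphi_v\;\overline{M_v\varphi_v'},$$
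which is nonzero at $1$. Lemma 4.4 gives $Y=\ker m$. ∎

**Theorem 4.6.** *Let $F$ be totally real of degree $d>1$. Let $a,b\ge1$ and $\nu\in\mathbb Z^d_{\ge0}$, and put $k=a+b+2\nu$. The span of $[\mathrm{Eis}_a,\mathrm{Eis}_b]_\nu$ is*

1. *$S_k$, if $\nu\ne0$;*
2. *the hyperplane $\ker\rho\subset M_2$, if $\nu=0$, $a=b=1$ and $d$ is odd;*
3. *$M_k$, in all other cases.*

*Proof.* The span is the restriction of $\mathcal V$ to $g=1$. Parts (1) and (3) follow from Theorem 3.5 and Propositions 4.2 and 4.5.

For (2), we must show that $\mathcal M_2^0$ restricts onto $\ker\rho$. Take an element of $\ker\rho$ of level $\mathfrak n$, and let $f$ be its extension by zero. The function
$$\rho(gf)=\sum_\chi\chi(\det g)\rho_\chi(f)$$
is constant on $GL_2^+(F)K(\mathfrak n)$, and hence zero there. Elsewhere it vanishes because $f(\cdot,g)=0$. By independence of characters, every $\rho_\chi(f)$ is zero. ∎

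**Corollary 4.7.** *Every Hilbert modular form of parallel weight at least three is a polynomial in Eisenstein series of weight one. The same holds in weight two if $d$ is even. If $d$ is odd, the level one Eisenstein series of 4.3 is not a sum of products of weight one forms of any levels.*

*Proof.* Let $\mathcal R$ be the algebra generated by $\mathcal E_1$. It contains $\mathcal M_2^0$, and hence $E(I_2(\theta))$ whenever $\theta_1\ne\theta_2$.

Take $(a,b)=(2,1)$. In the proofs of Theorem 3.5 and Proposition 4.2 the pair $\mu$ was then arbitrary, so we may choose it to make $\theta_1\ne\theta_2$. Those proofs give $\mathcal M_3\subset\mathcal R$. For $k\ge4$, use induction and the case $(a,b)=(k-1,1)$.

Finally, $M_1=\mathrm{Eis}_1\oplus S_1$ by 6.2. So for odd $d$, the functional $\rho$ kills every product of two forms of weight one. ∎

**Remark 4.8.** Over $\mathbb Q$, the functional $\rho$ is the sum of the residues of $f(z)\,dz$, and it vanishes on all of $M_2$. This is why the exception in Theorem 4.6 is invisible for elliptic modular forms.

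## 5. Levels

**5.1.** We say that a bracket has level $\mathfrak r$ if both of its Eisenstein series do. Let $X(\mathfrak n)$ be the least $X$ such that $S_k(\mathfrak n)$ lies in the span of the brackets whose levels have norm at most $X$. It is finite by Theorem 4.6. Implied constants in this section may depend on $F,a,b,\nu$, and in the next theorem on $\mathfrak p$.

**Theorem 5.2.** *Let $\mathfrak p$ be an unramified prime of degree one above $p>3$, and let $\mathfrak n=3\mathfrak p^r$ with $r\to\infty$.*

1. *The brackets of level $\mathfrak n$ span a space of dimension $\ll N\mathfrak n^2$, whereas $\dim S_k(\mathfrak n)\asymp N\mathfrak n^3$.*
2. *We have $X(\mathfrak n)\gg N\mathfrak n^{6/5}$.*

*Proof.* Since $d>1$, there is a unit of infinite order. The closure of its powers is open in $\mathcal O_{\mathfrak p}^\times=\mathbb Z_p^\times$. So the image of $\mathcal O^\times$ modulo $\mathfrak p^i$ has order $\gg p^i$. For $\mathfrak q$ prime to $\mathfrak p$, it follows from 6.5 that $\Gamma^1(\mathfrak p^i\mathfrak q)$ has $\ll p^iN\mathfrak q^2$ cusps.

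An Eisenstein series is determined by its constant terms. The brackets of level $\mathfrak p^i\mathfrak q$ therefore span a space of dimension $\ll p^{2i}N\mathfrak q^4$. Together with 6.5, this proves (1).

Let $U_j\subset M_k$ consist of the forms invariant under $\Gamma^1(\mathfrak p^j\mathfrak q)$ for some $\mathfrak q$ prime to $\mathfrak p$. By strong approximation, the elements of $S_k(\mathfrak n)\cap U_j$ are invariant under $\Gamma^1(3\mathfrak p^j)$. This intersection thus has dimension $\ll p^{3j}$.

Take $j=r-r_0$, with $r_0$ a large constant. The image of $S_k(\mathfrak n)$ in $M_k/U_j$ then has dimension $\gg p^{3r}$. Only levels with $i>j$ contribute to this quotient. With $X=X(\mathfrak n)$, we get
$$p^{3r}\ll\sum_{i>j}p^{2i}\sum_{N\mathfrak q\le X/p^i}N\mathfrak q^4\ll X^5p^{-3r}.$$
This is (2). ∎

**5.3.** For the upper bound we need to find a nonzero Fourier coefficient of small index. The following estimate of Sturm type comes from Siegel's maximum principle argument.

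**Lemma 5.4.** *If $f\in\mathcal S_k$ is nonzero and has level $\mathfrak n$, then $w_f(u)\ne0$ for some $u$ such that the ideal $u\mathfrak n\mathfrak d$ is integral and has norm $\ll N\mathfrak n^{3d+1}$.*

*Proof.* Invariance under $n(\mathfrak n\widehat{\mathcal O})$ shows that $u\mathfrak n\mathfrak d$ is integral whenever $w_f(u)\neq0$.

By strong approximation, $f_0=f(\cdot,t(u_0))$ is nonzero for some $u_0$ whose ideal belongs to a fixed set of representatives of the narrow class group. Let $T$ be the least trace of an index $\xi$ occurring in $f_0$. It suffices to show $T\ll N\mathfrak n^3$, since we can then take $u=\xi u_0$.

Choose $\sigma_i\in SL_2(F)$ so that the $\sigma_i\infty$ represent the cusps of $SL_2(\mathcal O)$. Each $f_0|\sigma_i^{-1}$ is invariant under a subgroup of $SL_2(\mathcal O)$ of index $\ll N\mathfrak n^3$. Multiply its translates over the cosets, and then multiply over $i$. The result is a nonzero cusp form $\Phi$ for $SL_2(\mathcal O)$ of weight $lk$, with $l\ll N\mathfrak n^3$. All indices occurring in any $\Phi_i=\Phi|\sigma_i$ have trace at least $T$.

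By reduction theory, $|\Phi|y^{lk/2}$ attains its maximum at a point $\sigma_iz_0$ where all coordinates of $\operatorname{Im}z_0$ are at least a constant $c=c(F)>0$. The function
$$\tau\longmapsto\Phi_i\bigl(z_0+(\tau,\dots,\tau)\bigr)\,e(-T\tau)$$
is holomorphic and bounded on $\operatorname{Im}\tau\ge-c/2$. On the boundary line it is at most $2^{l|k|/2}e^{-\pi cT}|\Phi_i(z_0)|$ in absolute value. The maximum principle gives $T\ll l$. ∎

**Theorem 5.5.** *If $a\ne b$, then $X(\mathfrak n)\ll N\mathfrak n^A$, where $A$ depends only on $d$.*

*Proof.* We assume $a>b$. Call an integral ideal *small* if its norm is $\ll N\mathfrak n^{A}$ for some $A=A(d)$. We shall enlarge $A$ only finitely many times. Fix $\mu$ and $E'$ as in 3.3, independently of $\mathfrak n$.

The cuspidal brackets whose levels have norm at most $X$ span a space that is stable under $K$ and under the center of $G$. That space contains its own projection to the $K(\mathfrak n)$-invariants. It is therefore enough to prove the following: every nonzero $f\in\mathcal S_k$ of level $\mathfrak n$ with a central character $\omega$ pairs nontrivially with a cuspidal bracket of small level.

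Choose $u$ by Lemma 5.4, and put $f_1=t(u)f$. Then $w_{f_1}(1)\ne0$. By (2), the forms $f_1$ and $E'$ have a small common level $\mathfrak r$ divisible by $\mathfrak d$. Decompose $f_1$ into its components in the modules $\pi$. By (6), $R_{\mathfrak r}$ kills the components with $w(1)=0$. So
$$R_{\mathfrak r}f_1=\sum_\pi c_\pi R_{\mathfrak r}f_\pi,$$
where the sum is nonempty, $c_\pi\ne0$, and $f_\pi\in\pi$ has level $\mathfrak r$ and $w_{f_\pi}(1)=1$.

The bracket $P$ of (7) is the same for all these $\pi$, and it is a cusp form of level $\mathfrak r^5$. Since $a>b$, Proposition 3.4 and 6.4 show that every $\ell_\pi=\langle R_{\mathfrak r}f_\pi,P\rangle$ is nonzero. Hence
$$\sum_\pi c_\pi\ell_\pi R_{\mathfrak r}f_\pi$$
is a nonzero cusp form of level $\mathfrak r^5$. Apply Lemma 5.4 to it and use (6). We obtain a small ideal $\mathfrak a$, prime to $\mathfrak r$, such that
$$0\ne\sum_\pi c_\pi\ell_\pi\lambda_{f_\pi}(\mathfrak a)=\langle T_{\mathfrak a}R_{\mathfrak r}\,t(u)f,\;P\rangle .$$

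The form $T_{\mathfrak a}R_{\mathfrak r}t(u)f$ is a linear combination of translates $gf$ for which $g^{\pm1}$ have small denominators. For one such $g$ we have $\langle f,g^{-1}P\rangle\ne0$. By (2), $g^{-1}P$ is a cuspidal bracket of small level. ∎

## 6. Appendix: background on automorphic forms

**6.1.** We state here the known results used above. General references are [Fr] for Hilbert modular forms and [Bu, GJ] for the adelic theory.

**6.2. Eisenstein series.** Let $d>1$ and $a\ge1$. The series $E(\varphi,s)$ continues meromorphically, has moderate growth, and is regular at $s=0$. Its value there is holomorphic in $z$, depends $G$-equivariantly on $\varphi$, and has the constant term given in 2.3. The restrictions of these values to $g=1$ span $\mathrm{Eis}_a$, and $M_a$ is the orthogonal sum of $\mathrm{Eis}_a$ and $S_a$ [Sh2].

For $a=1$, the point $s=0$ lies on the unitary axis. The functional equation then says that $M$ is unitary, $M^2=1$ and $E(M\varphi)=E(\varphi)$ [GJ]. The local factor of (4) at $v$ is holomorphic at $s=0$ unless $\mu_{1,v}=\mu_{2,v}$.

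On the local component $I_v$ of $I_2(1,1)$, the mean over $K_v$ is $GL_2(F_v)$-invariant. Its kernel is the Steinberg module $\mathrm{St}_v$, which is the only proper nonzero submodule [Bu, Ch. 4].

**6.3. Cusp forms.** The space $\mathcal S_k$ is an orthogonal sum of irreducible $G$-modules, each occurring once. Each is determined by its Satake parameters outside any finite set of primes. These parameters cannot agree almost everywhere with those of a pair of Hecke quasi-characters [JS2].

We normalize the Hecke operators $T_{\mathfrak a}$ so that $T_{\mathfrak p}$ is $N\mathfrak p^{-1/2}$ times the double coset operator of $t(\varpi_{\mathfrak p})$. Let $f$ be an eigenform outside a set $S$ containing the divisors of $\mathfrak d$ and of its level. Then $L^S(s,f)=\sum\lambda_f(\mathfrak a)N\mathfrak a^{-s}$, and
$$w_f(u)=w_f(u_S)\,|u^S|^{1/2}\lambda_f(u^S). \tag{12}$$
Here $\lambda_f$ is evaluated on the ideal of $u^S$, and is zero if that ideal is not integral.

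**6.4. Nonvanishing.** Let $\pi$ be a unitary cuspidal automorphic representation of $GL_2$ over $F$. Its local $L$-factors have no zeros or poles in $\operatorname{Re}s\ge\frac12$ [JS2]. So in that region nonvanishing does not depend on $S$.

We have $L(s,\pi)\ne0$ for $\operatorname{Re}s\ge1$ [JS1, JS2].

Rohrlich [Ro] proved that $L(\frac12,\pi\otimes\chi)\ne0$ for infinitely many finite order characters $\chi$ that are trivial at the real places. By twisting $\pi$ first, one can prescribe any signs for $\chi$.

**6.5. Cusps and dimensions.** Let $h$ be the class number of $F$, and let $e_{\mathfrak r}$ be the order of the image of $\mathcal O^\times$ in $(\mathcal O/\mathfrak r)^\times$. The cusps of $\Gamma^1(\mathfrak r)$ in a given ideal class correspond to unimodular pairs modulo $\mathfrak r$, up to units. There are therefore at most $h\,N\mathfrak r^2/e_{\mathfrak r}$ cusps.

Suppose that the $k_i$ are at least two and have equal parity. Units congruent to $1$ modulo $3$ have norm $1$, so the scalars in $\Gamma(3)$ act trivially in weight $k$. Along the towers $\Gamma(3\mathfrak p^r)$ and $\Gamma^1(3\mathfrak p^r)$, the dimension of the space of cusp forms of weight $k$ is then asymptotic to a positive multiple of the covolume [Sa]. Both covolumes are $\asymp N\mathfrak p^{3r}$.
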